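# A Short Proof of the Constructive Characterization of Optimal Bundling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A monopolist sells bundles of goods to a consumer with a one-dimensional type. Feng (2025) shows that, under single-crossing and monotonicity conditions, the minimal optimal menu is unique and is computed by an elimination algorithm that reads only the virtual values of the two extreme types. This paper gives a short, self-contained proof under the same hypotheses. Pointwise maximization of virtual values is implemented directly, by fixing a rule for ties and comparing two types at a time. Each virtual value curve is then replaced by the straight line through its endpoint values, and the algorithm is seen to compute the upper envelope of these lines. The proof needs neither a minimax theorem nor a theory of dominance. The dominance characterization of the menu follows as a corollary.

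## 1 Introduction

Which bundles should a multi-product monopolist offer? When consumers differ along one dimension, a natural candidate is the set of bundles on the upper envelope of the virtual value curves. This candidate raises two questions: whether prices can support it, and how to find its members. Feng (2025) answers both without ordering the bundles in advance. Theorem 1 of that paper identifies the minimal optimal menus with those of the envelope problem. Theorem 2, the main result, builds on it to show that an explicit algorithm returns the unique minimal optimal menu.

The original proof has several layers. Implementation goes through the interval structure of a minimal menu and a passage from adjacent to global incentive constraints. The algorithm is justified through an equivalence between dominated bundles and bundles that are never strict best responses. That equivalence uses the representation theorems of Kartik, Lee, and Rappoport (2024), the minimax theorem of Sion (1958), and a case analysis showing that the dominating lottery differs from the dominated bundle. A stable-set characterization and two lemmas on triples of bundles complete the argument.

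This paper proves both theorems from scratch, using two observations.

The first concerns implementation. Break ties among maximizers by a fixed priority. Whenever two types receive different bundles, the sign of the virtual value difference between those bundles rises strictly from the lower type to the higher. The corresponding valuation difference must then be nondecreasing, and one integral verifies all incentive constraints.

The second concerns the order of the argument. I pass from curves to straight lines before studying the algorithm. Distinct lines meet at most once, so only finitely many points have ties. Uniqueness of the minimal menu is then immediate, and the algorithm's test becomes a comparison of two crossing points.

### 1.1 Related Literature

**Optimal Bundling and Product Lines:** The model, the algorithm, and the theorems are due to Feng (2025), whose proof is the only earlier one I know. Lemma 1 below is a variant of Lemma 1 there, and crossing points of adjacent curves also appear in that paper's analysis of the algorithm. The virtual value method goes back to Mussa and Rosen (1978) and Myerson (1981). Anderson and Celik (2015), Ghili (2023), and Yang (2025) apply it to product lines, pure bundling, and nested bundling. Yang (2026) obtains optimal menus under different hypotheses, by comparing levels and elasticities of demand. The integral test for incentive compatibility is standard (see Rochet, 1987), and the comparison of two types is in the spirit of Milgrom and Shannon (1994).

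**Single-Crossing Differences over Lotteries:** Kartik, Lee, and Rappoport (2024, Proposition 1) show that, under this condition, each type's preferences are represented by a convex combination of those of the extreme types. Lemma 2 is a version of their result, and the idea of bounding a dimension by evaluating at the extreme types is in their introduction. Kartik and Kleiner (2024) use a similar linear-span argument. Feng invokes the representation to verify the hypotheses of the minimax theorem. I prove the version I need directly and use it to reduce the whole envelope problem to lines.

**Convex Hulls:** For lines, the algorithm is a form of the sort-and-delete method for planar convex hulls (Graham, 1972; Andrew, 1979). I include its short correctness proof.

## 2 Setup

The model is that of Feng (2025). The set of bundles is $\mathcal B=2^{\{1,\dots,n\}}$. The type $t\in T=[\underline t,\bar t]$ has distribution $F$, whose density $f$ is continuous and positive. Values $v(b,t)$ are continuously differentiable in $t$, with derivative $v_t$, and $v(\emptyset,\cdot)=0$. The virtual value is
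$$\phi(b,t)=v(b,t)-\frac{1-F(t)}{f(t)}\,v_t(b,t).$$
Both $v$ and $\phi$ extend linearly to lotteries $a\in\Delta(\mathcal B)$. As in the original paper, two conditions are maintained throughout: the functions $\phi(b,\cdot)$ are pairwise distinct, and $\phi(b,\underline t)<0$ for every $b\ne\emptyset$.

A mechanism is a measurable map $(a,p):T\to\Delta(\mathcal B)\times\mathbb R$. Write $U(t)=v(a(t),t)-p(t)$. The mechanism is incentive compatible (IC) if $U(t)\ge v(a(s),t)-p(s)$ for all $s,t$, and individually rational (IR) if $U\ge0$. The monopolist maximizes $\mathbb E[p(t)]$ subject to IC and IR. A menu $M\subseteq\mathcal B$ is *optimal* if some optimal mechanism has $a(t)\in M$ for every $t$. It is *minimal optimal* if, in addition, no proper subset is optimal.

Every IC mechanism satisfies the usual revenue formula
$$\mathbb E[p(t)]=\mathbb E[\phi(a(t),t)]-U(\underline t).\tag{1}$$
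Indeed, $U$ is a maximum of uniformly Lipschitz functions, so it is Lipschitz. The function $U-v(a(t),\cdot)$ is minimized at $t$, so $U'(t)=v_t(a(t),t)$ almost everywhere. Integration by parts gives (1).

Define the upper envelope and its set of maximizers by
$$\Phi(t)=\max_{b\in\mathcal B}\phi(b,t),\qquad A(t)=\operatorname*{argmax}_{b\in\mathcal B}\phi(b,t).$$
A menu is *covering* if it meets $A(t)$ for every $t$. Feng defines the menus of the envelope problem as the ranges of selections from $A$. Each such range is covering, and each covering menu contains such a range. The minimal menus of the envelope problem are therefore exactly the minimal covering menus.

## 3 Solving the Problem

### 3.1 Implementing the Upper Envelope

Call a function *single-crossing* if its sign, valued in $\{-1,0,1\}$, is weakly monotone in either direction.

**Assumption 1.** For all bundles $b,b'$, (i) the function $\phi(b',\cdot)-\phi(b,\cdot)$ is single-crossing, and (ii) the function $v(b',\cdot)-v(b,\cdot)$ is monotone.

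**Theorem 1.** *Under Assumption 1, a menu is optimal if and only if it is covering. In particular, the monopolist's problem and the envelope problem have the same minimal optimal menus.*

By (1), no IC and IR mechanism earns more than $\mathbb E[\Phi(t)]$. The task is to attain this bound with an arbitrary covering menu. The following lemma supplies the monotonicity that is needed.

**Lemma 1.** *Let Assumption 1 hold, and put $d=\phi(b',\cdot)-\phi(b,\cdot)$. If $\operatorname{sign}d(s)<\operatorname{sign}d(t)$ for some $s<t$, then $v_t(b',\cdot)\ge v_t(b,\cdot)$ on all of $T$.*

The proofs of Lemma 1 and Theorem 1 are in Appendix A.

### 3.2 Straightening and Computing the Upper Envelope

The second assumption extends single crossing to lotteries.

**Assumption 2.** For all $a,a'\in\Delta(\mathcal B)$, the function $\phi(a,\cdot)-\phi(a',\cdot)$ is single-crossing.

Attach to each bundle its two endpoint values and the line joining them:
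$$x_b=\phi(b,\underline t),\qquad y_b=\phi(b,\bar t),\qquad \ell(b,\lambda)=(1-\lambda)x_b+\lambda y_b\quad(0\le\lambda\le1).$$

**Lemma 2.** *Under Assumption 2, the lines $\ell(b,\cdot)$ are pairwise distinct, and they generate the same sets of maximizers as the curves:*
$$\{A(t):t\in T\}=\Big\{\operatorname*{argmax}_{b\in\mathcal B}\ell(b,\lambda):\lambda\in[0,1]\Big\}.$$

A bundle $b$ is a *strict best response* if $A(t)=\{b\}$ for some $t$. Let $S$ be the set of such bundles. Both $S$ and the covering property depend only on the family of sets in Lemma 2, so both can be read off the lines.

**Algorithm 1** (Feng, 2025).

- **Step 1.** Delete each $b$ such that $x_{b'}\ge x_b$ and $y_{b'}\ge y_b$ for some $b'\neq b$.
- **Step 2.** List the remaining bundles as $b_1,\dots,b_m$, with $x_1>\dots>x_m$ and $y_1<\dots<y_m$, where $x_i=x_{b_i}$ and $y_i=y_{b_i}$. For $1<i<m$, delete $b_i$ if
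$$\frac{y_{i+1}-y_i}{y_i-y_{i-1}}\ \ge\ \frac{x_{i+1}-x_i}{x_i-x_{i-1}}.\tag{2}$$
- Repeat Step 2 until it deletes nothing, and return the remaining bundles.

The listing is possible because no two survivors of Step 1 are weakly ordered in both coordinates. The proof applies whether the list is updated after each deletion or after each pass.

**Theorem 2.** *Under Assumptions 1 and 2, the monopolist has exactly one minimal optimal menu. It equals $S$, and Algorithm 1 returns it.*

Inequality (2) says that the line of $b_i$ is overtaken by its successor no later than it overtakes its predecessor. Such a line is never strictly highest. Once no such line remains, the crossing points are increasing, and every survivor is highest on an interval. Appendix B proves Lemma 2 and Theorem 2.

The dominance characterization, Proposition 1 of Feng (2025), can now be read off the same picture. A bundle $b$ is *very weakly dominated* if $\phi(a,\cdot)\ge\phi(b,\cdot)$ for some lottery $a\neq b$.

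**Corollary 1.** *Under Assumption 2, a bundle is very weakly dominated if and only if it lies outside $S$. The dominating lottery can be supported on at most two members of $S$.*

### 3.3 Discussion of the Assumptions

**Remark 1.** The mechanism in Appendix A uses Assumption 1 only for pairs of bundles in the menu being implemented. Hence Theorem 2 remains true if Assumption 2 holds and valuation differences are monotone only for pairs in $S$. Theorem 6 of Feng (2025) makes a similar restriction to a subclass of bundles.

**Remark 2.** Single crossing allows two curves to coincide on an interval, so a crossing type need not be unique. The proofs cover this case without a separate argument. The priority rule handles it in Theorem 1, and the passage to lines handles it in Theorem 2.

## 4 Conclusion

The two assumptions have separate roles. Assumption 1 makes maximization of virtual values with a fixed priority incentive compatible. Assumption 2 turns the virtual value curves into lines. What remains of the bundling problem is to find the upper envelope of finitely many lines.

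## References

Anderson, S. P. and Celik, L. (2015). Product line design. *Journal of Economic Theory*, 157:517–526.

Andrew, A. M. (1979). Another efficient algorithm for convex hulls in two dimensions. *Information Processing Letters*, 9(5):216–219.

Feng, Z. (2025). A constructive characterization of optimal bundling. arXiv:2502.07863.

Ghili, S. (2023). A characterization for optimal bundling of products with nonadditive values. *American Economic Review: Insights*, 5(3).

Graham, R. L. (1972). An efficient algorithm for determining the convex hull of a finite planar set. *Information Processing Letters*, 1(4):132–133.

Kartik, N. and Kleiner, A. (2024). Convex choice. arXiv:2406.19063.

Kartik, N., Lee, S., and Rappoport, D. (2024). Single-crossing differences in convex environments. *Review of Economic Studies*, 91(5). arXiv:2212.12009.

Milgrom, P. and Shannon, C. (1994). Monotone comparative statics. *Econometrica*, 62(1):157–180.

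Mussa, M. and Rosen, S. (1978). Monopoly and product quality. *Journal of Economic Theory*, 18(2):301–317.

Myerson, R. B. (1981). Optimal auction design. *Mathematics of Operations Research*, 6(1):58–73.

Rochet, J.-C. (1987). A necessary and sufficient condition for rationalizability in a quasi-linear context. *Journal of Mathematical Economics*, 16(2):191–200.

Sion, M. (1958). On general minimax theorems. *Pacific Journal of Mathematics*, 8(1):171–176.

Yang, F. (2025). Nested bundling. *American Economic Review*, 115. arXiv:2212.12623.

Yang, F. (2026). Screening frontiers. arXiv:2602.20087.

## A Proofs for Implementing the Upper Envelope

### A.1 Proof of Lemma 1

Let $w=v(b',\cdot)-v(b,\cdot)$. If the conclusion fails, then $w$ is nonincreasing by part (ii) of Assumption 1, so
$$d(s)=w(s)-\frac{1-F(s)}{f(s)}\,w'(s)\ \ge\ w(s)\ \ge\ w(\bar t)=d(\bar t).$$
But part (i) gives $\operatorname{sign}d(s)<\operatorname{sign}d(t)\le\operatorname{sign}d(\bar t)$, a contradiction. ∎

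### A.2 Proof of Theorem 1

**"If."** Let $M$ be covering. Fix an enumeration of $M$, and let $b(t)$ be its first member that lies in $A(t)$. This rule is measurable because each set $\{t:b\in A(t)\}$ is closed.

Suppose that $s<t$ and $b(s)\ne b(t)$. The function $d=\phi(b(t),\cdot)-\phi(b(s),\cdot)$ satisfies $d(s)\le0\le d(t)$. If both were equalities, both bundles would lie in $A(s)\cap A(t)$, and each would precede the other in the enumeration. So Lemma 1 applies, and
$$v_t(b(s),\cdot)\le v_t(b(t),\cdot)\quad\text{whenever }s<t.\tag{3}$$

Set
$$p(t)=v(b(t),t)-\int_{\underline t}^t v_t(b(r),r)\,dr.$$
For any $s,t\in T$, the loss to type $t$ from reporting $s$ is
$$\big[v(b(t),t)-p(t)\big]-\big[v(b(s),t)-p(s)\big]=\int_s^t\big[v_t(b(r),r)-v_t(b(s),r)\big]\,dr.$$
By (3), the integrand is nonnegative for $r>s$ and nonpositive for $r<s$. The oriented integral is therefore nonnegative, which proves IC.

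Since $A(\underline t)=\{\emptyset\}$, reporting $\underline t$ yields the empty bundle at price zero. Thus $U(\underline t)=0$, and IC implies IR. By (1), revenue equals the upper bound $\mathbb E[\Phi(t)]$. So $M$ is optimal.

**"Only if."** Applying the first part to $\mathcal B$ shows that optimal revenue is $\mathbb E[\Phi(t)]$. If $M$ is optimal, (1) and IR give $\mathbb E[\Phi(t)]\le\mathbb E[\max_{b\in M}\phi(b,t)]$. The function $\Phi-\max_{b\in M}\phi(b,\cdot)$ is continuous and nonnegative, and $f>0$, so this function vanishes everywhere. Hence $M$ is covering. ∎

## B Proofs for Straightening and Computing the Upper Envelope

### B.1 Proof of Lemma 2

Let $V$ be the linear span of the functions $\phi(b,\cdot)$, and take a nonzero $g=\sum_b c_b\phi(b,\cdot)$ in $V$. Since $\phi(\emptyset,\cdot)=0$, we may choose $c_\emptyset$ so that $\sum_bc_b=0$. The positive and negative parts of $c$ then have equal mass, so $g$ is a positive multiple of some $\phi(a,\cdot)-\phi(a',\cdot)$. By Assumption 2,
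$$\operatorname{sign}g(t)\ \text{ lies weakly between }\ \operatorname{sign}g(\underline t)\ \text{ and }\ \operatorname{sign}g(\bar t)\qquad(g\in V,\ t\in T).\tag{4}$$
In particular, the linear map $g\mapsto(g(\underline t),g(\bar t))$ is injective on $V$. So the lines are pairwise distinct, and $\dim V\le2$.

**Case 1: $\dim V=2$.** Take $\alpha,\beta\in V$ with endpoint values $(1,0)$ and $(0,1)$. By (4), $\alpha\ge0$, $\beta\ge0$, and $\alpha+\beta>0$. By injectivity,
$$\phi(b,t)=x_b\alpha(t)+y_b\beta(t)=\big(\alpha(t)+\beta(t)\big)\,\ell\big(b,\mu(t)\big),\qquad \mu=\frac{\beta}{\alpha+\beta}.$$
Hence $A(t)=\operatorname{argmax}_b\ell(b,\mu(t))$. The map $\mu:T\to[0,1]$ is continuous, with $\mu(\underline t)=0$ and $\mu(\bar t)=1$. It is therefore onto, which proves the claim.

**Case 2: $\dim V\le1$.** Write $\phi(b,\cdot)=c_bg$ with $g\in V$. Then $\ell(b,\cdot)=c_b\hat g$, where $\hat g(\lambda)=(1-\lambda)g(\underline t)+\lambda g(\bar t)$. The set $\operatorname{argmax}_b c_bz$ depends only on the sign of the number $z$. By (4) and continuity, $g$ takes exactly the signs weakly between its two endpoint signs, and so does $\hat g$. The two families of maximizer sets therefore agree. ∎

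### B.2 Proof of Theorem 2

By Theorem 1, it suffices to show that $S$ is the unique minimal covering menu and that the algorithm returns $S$. By Lemma 2, we may work with the lines. Let $Z$ be the finite set of $\lambda\in[0,1]$ at which two lines meet. At any $\lambda\notin Z$, the highest line is unique and so belongs to $S$.

**Claim 1: $S$ is the unique minimal covering menu.** We have $\max_{b\in S}\ell(b,\lambda)=\max_{b\in\mathcal B}\ell(b,\lambda)$ outside $Z$, and hence everywhere by continuity. So $S$ is covering. Every covering menu contains $S$, by the definition of $S$.

**Claim 2: no member of $S$ is deleted.** A line deleted in Step 1 lies weakly below another line, so it is not in $S$. For a list in Step 2, define $\lambda_1,\dots,\lambda_{m-1}\in(0,1)$ by
$$\frac{\lambda_i}{1-\lambda_i}=\frac{x_i-x_{i+1}}{y_{i+1}-y_i}.$$
Then
$$\operatorname{sign}\big[\ell(b_{i+1},\lambda)-\ell(b_i,\lambda)\big]=\operatorname{sign}(\lambda-\lambda_i),\tag{5}$$
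and the test (2) rearranges to $\lambda_{i-1}\ge\lambda_i$. By (5), $b_i$ is strictly above both neighbors only when $\lambda_{i-1}<\lambda<\lambda_i$. If $b_i$ is deleted, there is no such $\lambda$, so $b_i\notin S$.

**Claim 3: every survivor is in $S$.** The algorithm stops because $\mathcal B$ is finite. In the final list, (2) fails at every interior index, so
$$0=:\lambda_0<\lambda_1<\dots<\lambda_{m-1}<\lambda_m:=1.$$
Fix $i$ and choose $\lambda\in(\lambda_{i-1},\lambda_i)\setminus Z$. By (5),
$$\ell(b_1,\lambda)<\dots<\ell(b_i,\lambda)>\dots>\ell(b_m,\lambda).$$
The highest of all lines at $\lambda$ belongs to $S$, so it survives by Claim 2. It must therefore be $b_i$, and $b_i\in S$. ∎

### B.3 Proof of Corollary 1

If $A(t)=\{b\}$, then $\phi(a,t)<\phi(b,t)$ for every lottery $a\neq b$. So no member of $S$ is very weakly dominated.

Now let $b\notin S$. Claims 1–3 use only Assumption 2, so $S$ is the final list $b_1,\dots,b_m$. These lines have increasing slopes, and $b_i$ attains the envelope on $[\lambda_{i-1},\lambda_i]$. Choose a lottery $a$ as follows.

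- If the slope of $b$ is at most that of $b_1$, take $a=b_1$, which attains the envelope at $0$.
- If it is at least that of $b_m$, take $a=b_m$, which attains the envelope at $1$.
- Otherwise, take a mixture of two consecutive bundles $b_i,b_{i+1}$ with the same slope as $b$. Its line attains the envelope at $\lambda_i$.

In each case the line of $a$ lies weakly above that of $b$ on $[0,1]$. Thus $\phi(a,\cdot)-\phi(b,\cdot)$ is nonnegative at both endpoints of $T$, and by (4) it is nonnegative everywhere. Since $a$ is supported on $S$, it differs from $b$. ∎
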